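# The Detweiler–Whiting Singular Field to All Orders: Regularisation Parameters and Exponentially Convergent Mode Sums

Claude

*Autonomous unpublished manuscript*

## Abstract

Waveform models for extreme mass ratio inspirals depend on the self-force, which is usually computed as a regularised sum over spherical harmonic modes. With the regularisation parameters now available, a sum cut off at $l=L$ has an error of order $L^{-7}$ for a scalar charge in Schwarzschild space-time, and of order $L^{-3}$ for generic orbits in Kerr space-time.

We derive one closed formula for the parameters of every order. It covers scalar, electromagnetic and gravitational fields, generic orbits, and any number of derivatives of the field. We then bound the truncation error uniformly in the number of parameters subtracted. When that number is a small multiple of $L$, the error falls faster than any power of $L$.

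We prove that the error falls exponentially for a scalar charge on any bound geodesic of subextremal Kerr space-time, and for all three fields on circular equatorial orbits. The same holds for frequency-domain Lorenz-gauge fields on generic bound geodesics wherever $r>2M$. We also give universal weights which achieve exponential convergence without the use of any parameters.

## 1 Introduction

### 1.1 The self-force problem

A compact object spiralling into a massive black hole is a principal target for space-based gravitational wave detectors. Its motion is corrected by its own field, which diverges at its position. The finite correction is found by removing the singular field of Detweiler and Whiting [1]. In the mode-sum scheme of Barack and Ori [2], this is done one multipole at a time by subtracting regularisation parameters $F_{[n]}$. The first two parameters make the sum converge, and each further non-zero one improves the convergence by two powers of $L$.

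### 1.2 Earlier work

The parameter $F_{[2]}$ was found for a scalar charge by Detweiler, Messaritaki and Whiting [3] and by Haas and Poisson [4]. Heffernan's thesis [5] and the related papers with Ottewill and Wardell [6] reached $F_{[6]}$ in Schwarzschild space-time and $F_{[4]}$ for equatorial Kerr orbits, with one parameter fewer for the higher spins. Accelerated motion was treated in [5, 7].

For generic Kerr orbits the furthest result we know is Heffernan's $F_{[2]}$ for all three fields [8]. Its scalar version already fills some 200 pages per component. A recent Lorenz-gauge calculation for such orbits fits the higher parameters numerically [9], and fits with many parameters have given very high precision for circular orbits [10].

Bourg, Pound, Upton and Panosso Macedo [11], following Pound [12], solve the field equation order by order near the world line. They obtain a fourteenth-order puncture for a scalar charge on a circular Schwarzschild orbit. Large-$l$ information has also been extracted from the separated radial equation by post-Newtonian and WKB methods [13].

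An expansion of any fixed order leaves a power-law error. We know of no earlier formula for the general parameter on a generic orbit, and of no error estimate that is uniform in the order.

### 1.3 Outline

Section 2 fixes the setting, and Section 3 expands the singular field in momentum space. Section 4 gives all the parameters (Result 1). Section 5 bounds the truncation error (Result 2) and constructs the parameter-free sum (Result 3). Exponential convergence requires the full field to be analytic in a suitable sense, which we establish for Kerr space-time in Section 6 (Result 4). Section 7 gives an explicit example, and Section 8 compares our results with the parameters known to date. All calculations in this paper are analytic.

## 2 Background

In the notation of [5], the three fields obey

$$
\mathcal D\varphi^A\equiv\Box\varphi^A-P^A{}_B\varphi^B=-4\pi\mathcal Q\int_\gamma u^A\,\delta_4(x,z(\tau))\,d\tau . \tag{1}
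$$

Here $(\mathcal Q,u^A)$ is $(q,1)$, $(e,u^a)$ or $(4\mu,u^au^b)$, and the higher spins are in Lorenz gauge. We assume that the metric and the timelike world line $\gamma$ are real analytic. The world line may be accelerated in the scalar and electromagnetic cases.

The singular field is

$$
\varphi_S^A=\frac{\mathcal Q}{2}\int_\gamma\left[U^A{}_{B'}\,\delta(\sigma)+V^A{}_{B'}\,\theta(\sigma)\right]u^{B'}d\tau , \tag{2}
$$

where $\sigma$ is Synge's world function. It solves Eq. (1) near $\gamma$ [1]. For an analytic metric the Hadamard series for $V$ converges, so $\sigma$, $U$ and $V$ are analytic near coincidence [14]. As usual, the physical solution $\varphi$ is taken to be smooth off $\gamma$, with $\varphi_R=\varphi-\varphi_S$ smooth near $\gamma$.

Fix a point $\bar x$ on $\gamma$, and let $\mathbb S$ be the sphere $t=t_0$, $r=r_0$ through it in analytic coordinates $(t,r,\theta,\phi)$. We wish to compute

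$$
F^{\rm self}=(p\,\varphi_R)(\bar x),
$$

where $p$ is a scalar-valued linear differential operator of order $d$. The redshift has $d=0$, a component of the self-force has $d=1$, and the second derivatives studied in [5] have $d=2$.

The coefficients of $p$ must be extended off the world line. We choose an extension that is analytic near $\mathbb S$, for example one built from $\partial_t$, $\partial_r$ and the rotation generators of the sphere. The modes of $F=p\varphi$ are

$$
F^l_\pm=\frac{2l+1}{4\pi}\lim_{r\to r_0^\pm}\int F\,P_l(\cos\alpha)\,d\Omega , \tag{3}
$$

where $\alpha$ is the angle from the particle.

## 3 Expansions of the Singular Field

### 3.1 Exact local form

For $x$ on $\gamma$, the function $\tau\mapsto\sigma(x,z(\tau))$ has a non-degenerate maximum. It therefore has one for nearby $x$, at a point $\bar\tau(x)$ that depends analytically on $x$. Put $s^2=2\sigma(x,z(\bar\tau))$. This is the squared distance from $x$ to $\gamma$, and it is an analytic function.

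By Taylor's theorem $2\sigma=s^2-v^2$, where $v$ is $\tau-\bar\tau$ times a positive analytic function. We use $v$ as the integration variable in Eq. (2), absorbing $\mathcal Q\,u^{B'}d\tau/dv$ into analytic functions $\tilde U(x,v)$ and $\tilde V(x,v)$. This gives

$$
\varphi_S=\frac{W}{s},\qquad W=\frac{\tilde U(x,s)+\tilde U(x,-s)}{2}+\frac s2\int_{-s}^{s}\tilde V(x,v)\,dv . \tag{4}
$$

The expression for $W$ is even in $s$, so $W$ is analytic in $x$, including on $\gamma$.

### 3.2 Rotated coordinates

We use the angular coordinates of [5], but let them follow the particle. Choose an analytic right-handed orthonormal frame $e_i(t)$ of $\mathbb R^3$, with $e_3$ pointing at the particle. A point of the unit sphere has components

$$
n_{1,2}=w_{1,2}\sqrt{1-|w|^2/4},\qquad n_3=1-|w|^2/2,\qquad w=2\sin\tfrac\alpha2\,(\cos\beta,\sin\beta). \tag{5}
$$

In these coordinates $d\Omega=d^2w$. With $X=(X_r,w_1,w_2)$ and $X_r=r-r_0(t)$, the world line is $X=0$ and Eq. (1) becomes

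$$
\sqrt{-g}\,\mathcal D\varphi=-4\pi J(t)\,\delta^3(X),\qquad J=\mathcal Q\,u^A/u^t . \tag{6}
$$

### 3.3 Momentum-space expansion

Give $X$ weight $1$, $\partial_X$ weight $-1$, and $t$ and $\partial_t$ weight $0$. Taylor expansion of the coefficients in $X$ gives

$$
\sqrt{-g}\,\mathcal D=\sum_{j\ge0}D_j,\qquad p=\sum_{j\ge-d}p_j ,
$$

where $D_j$ has weight $j-2$ and $p_j$ has weight $j$.

We have $s^2=\rho^2+O(|X|^3)$, where $\rho^2$ is a positive quadratic form in $X$. Equation (4) then gives a convergent expansion $\varphi_S=\sum_{n\ge0}\varphi_n$. Each $\varphi_n$ is homogeneous of degree $n-1$ and is a polynomial divided by an odd power of $\rho$.

Now rescale $X\to\epsilon X$ in Eq. (6). The series for $\epsilon\,\varphi_S(t,\epsilon X)$ converges locally in $L^1$, so we may equate powers of $\epsilon$ as distributions:

$$
\sum_{j=0}^nD_j\varphi_{n-j}=-4\pi J\,\delta_{n0}\,\delta^3(X).
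$$

Let $b_n(t,\mathbf k)=\int\varphi_ne^{-i\mathbf k\cdot X}d^3X$ in the sense of distributions, with $\mathbf k=(k_r,k)$ and $k=(k_1,k_2)$. A hat on an operator denotes the replacements $X\to i\partial_{\mathbf k}$ and $\partial_X\to i\mathbf k$, with the order of factors preserved. Then $\hat D_0=-H$, where

$$
H=\left[\sqrt{-g}\,g^{ij}\right]_{X=0}\mathbf k_i\mathbf k_j . \tag{7}
$$

The covector $\mathbf k_i\,dX^i$ annihilates the timelike vector $u^a$. It is therefore spacelike, and $H$ is positive definite. For $\mathbf k\ne0$ we may divide by $H$ to obtain

$$
b_0=\frac{4\pi J}{H},\qquad b_n=\frac1H\sum_{j=1}^n\hat D_j\,b_{n-j}. \tag{8}
$$

This is a Fourier counterpart of the recursion in [11, 12], and it has the form of the classical parametrix construction [15].

Similarly $p\varphi_S=\sum_{n\ge-d}\Psi_n$, where $\Psi_n=\sum_jp_j\varphi_{n-j}$ has degree $n-1$ and parity $(-1)^n$. Iterating Eq. (8), we find that the Fourier transform of $\Psi_n$ for $\mathbf k\neq0$ is

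$$
B_n=4\pi\sum_{\nu\ge0}\ \sum_{\substack{j_0+\dots+j_\nu=n\\ j_0\ge-d,\ \ j_1,\dots,j_\nu\ge1}}\hat p_{j_0}\,\frac1H\,\hat D_{j_1}\frac1H\cdots\hat D_{j_\nu}\frac1H\,J . \tag{9}
$$

Each operator acts on everything to its right. The sum is finite, and $B_n$ is a rational function of $\mathbf k$, homogeneous of degree $-2-n$.

## 4 Mode-Sum Decomposition

### 4.1 Mode decomposition

As in [5], the $n$th regularisation term is the result of inserting $\Psi_n$ in Eq. (3). Angle brackets will denote an average over rotations of $w$ or of $k$.

For $k\ne0$, the roots of $H$ in $k_r$ are $k_\pm=k_0\pm i\eta$. Here $k_0$ is linear in $k$, $\eta>0$, and $\eta^2$ is a positive quadratic form in $k$. Any part of $B_n$ that is polynomial in $k_r$ contributes only at $X_r=0$. Closing the $k_r$ contour for the remainder, we find that the Fourier transform of $\Psi_n$ in $w$ alone is

$$
\pm i\,\mathrm{Res}_{k_r=k_\pm}\left(e^{ik_rX_r}B_n\right),\qquad \pm X_r>0,\quad k\ne0 . \tag{10}
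$$

Its limit as $X_r\to0^\pm$ is homogeneous of degree $\lambda=-1-n$ in $k$. We write the average of this limit as $t_n^\pm|k|^\lambda$.

The substitution $\mathbf k\to-\mathbf k$ shows that $t_n^-=(-1)^nt_n^+$. For $n\ge0$ both limits equal the convergent integral $\int B_n\,dk_r/2\pi$. Hence $t_n^\pm=0$ for odd $n>0$.

The function $|k|^\lambda$ is the Fourier transform of the Riesz distribution

$$
I_\lambda=\frac{2^\lambda\,\Gamma(1+\lambda/2)}{\pi\,\Gamma(-\lambda/2)}\,|w|^{-2-\lambda}, \tag{11}
$$

which is holomorphic in $\lambda$ away from $-2,-4,\dots$ [16]. We now find the limit of $\langle\Psi_n\rangle$ as $X_r\to0^\pm$.

* **For $n<0$**, $B_n$ is locally integrable. It is the whole Fourier transform of $\Psi_n$, because a term supported at $\mathbf k=0$ would have degree at most $-3$. Expression (10) is bounded by $C|k|^\lambda$ uniformly in $X_r$, and $\lambda\ge0$. It therefore converges as a tempered distribution, and the limit of $\langle\Psi_n\rangle$ is $t_n^\pm I_\lambda$.
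* **For $n\ge0$**, dominated convergence lets us put $X_r=0$, and the average is a multiple of $|w|^{n-1}$. For odd $n$ it vanishes by parity. For even $n$, its Fourier transform on $k\ne0$ identifies it as $t_n^\pm I_\lambda$.

Away from $w=0$ the convergence is locally uniform, so the edge of the disc $|w|<2$ causes no difficulty.

Put $\xi=|w|^2/4$, so that $\cos\alpha=1-2\xi$. Rodrigues' formula gives

$$
\int_0^1\xi^{\nu-1}P_l(1-2\xi)\,d\xi=\frac{\Gamma(\nu)\,\Gamma(l+1-\nu)}{\Gamma(1-\nu)\,\Gamma(l+1+\nu)} .
$$

Setting $\nu=-\lambda/2$, we obtain

$$
\int_{|w|<2}I_\lambda\,P_l(\cos\alpha)\,d^2w=\frac{\Gamma(l+1+\lambda/2)}{\Gamma(l+1-\lambda/2)} . \tag{12}
$$

This holds first for $-2<\lambda<0$, and then for all admissible $\lambda$ by analytic continuation.

The $l$ mode of $\Psi_n$ thus vanishes for odd $n>0$. For all other $n$ it is exactly $F^\pm_{[n]}\Lambda_n(l)$, where $F^\pm_{[n]}=2^{n-1}t_n^\pm/\pi$ and

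$$
\Lambda_n(l)=\frac{2l+1}{2^{n+1}}\,\frac{\Gamma\!\left(l+\frac{1-n}2\right)}{\Gamma\!\left(l+\frac{3+n}2\right)} . \tag{13}
$$

These are the standard factors of [3, 5]:

$$
\Lambda_{-2}=(2l+1)^2,\qquad\Lambda_{-1}=2l+1,\qquad\Lambda_{2m}=\prod_{j=1}^m\frac1{(2l+1)^2-4j^2}\quad(m\ge0).
$$

We have proved the following.

> **Result 1.** For every $n\ge-d$, the regularisation parameter is
> $$
> F^\pm_{[n]}=\pm\frac{2^{n}\,i}{4\pi^2}\int_0^{2\pi}\mathrm{Res}_{k_r=k_\pm}B_n(k_r,\cos\beta,\sin\beta)\,d\beta , \tag{14}
> $$
> with $B_n$ given by Eq. (9) at $t=t_0$. The parameters satisfy $F^-_{[n]}=(-1)^nF^+_{[n]}$, and they vanish for odd $n>0$.

The remaining integrals can always be done in closed form. Write $H=h(y^2+\eta^2)$ with $y=k_r-k_0$. For $n\ge0$, the $k_r$ integral is a finite sum of terms of the form

$$
\int_{-\infty}^\infty\frac{y^{2i}\,dy}{(y^2+\eta^2)^j}=\mathrm B\!\left(i+\tfrac12,\,j-i-\tfrac12\right)\eta^{2i-2j+1},
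$$

where $\mathrm B$ is the beta function. After a shift of $\beta$, we have $\eta^2\propto1-\mathsf k\sin^2\beta$ for some $0\le\mathsf k<1$. The $\beta$ integrals then reduce, as in [3, 5], to the complete elliptic integrals $\mathcal K(\mathsf k)$ and $\mathcal E(\mathsf k)$.

The amount of algebra grows slowly with the order. Each term of $D_j$ contains at most $j$ factors of $X$ and $\partial_t$ together. By induction in Eq. (8), $H^{2n+1}b_n$ is a polynomial of degree $3n$ in $\mathbf k$. To find the first $N$ parameters at a given point of the orbit, its coefficients are needed only to order $O(N)$ in $t-t_0$. The number of arithmetic operations is therefore polynomial in $N$.

### 4.2 Kerr space-time

For a generic orbit, take the frame $(e_\theta,e_\phi,e_r)$ at the particle, and let a dot denote $d/dt$. The rotation generators are

$$
\mathsf L_i=\frac{\partial n_i}{\partial w_2}\,\partial_{w_1}-\frac{\partial n_i}{\partial w_1}\,\partial_{w_2}.
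$$

The Boyer–Lindquist vectors $\partial_\phi$ and $\partial_t$ become

$$
Z=\cos\theta_0\,\mathsf L_3-\sin\theta_0\,\mathsf L_1,\qquad T=\partial_t-\dot r_0\,\partial_r-\dot\theta_0\,\mathsf L_2-\dot\phi_0\,Z . \tag{15}
$$

The scalar operator to be expanded is

$$
\sqrt{-g}\,\Box=\partial_r\Delta\,\partial_r+\sum_i\mathsf L_i^2-\frac{[(r^2+a^2)T+aZ]^2}{\Delta}+a^2\sin^2\!\theta\;T^2+2aTZ , \tag{16}
$$

where $\Delta=r^2-2Mr+a^2$, $r=r_0+X_r$ and $\cos\theta=n_3\cos\theta_0-n_1\sin\theta_0$.

Put $k_\phi=k_2\sin\theta_0$ and $\varpi=\dot r_0k_r+\dot\theta_0k_1+\dot\phi_0k_\phi$. Then

$$
H=\Delta_0k_r^2+|k|^2-\frac{[(r_0^2+a^2)\varpi-ak_\phi]^2}{\Delta_0}+a^2\sin^2\!\theta_0\,\varpi^2-2a\varpi k_\phi . \tag{17}
$$

The higher spins have the same $H$. Their connection and curvature terms enter only the $D_j$ with $j\ge1$.

As a check, take $p=q\,\partial_r$, so that $B_{-1}=4\pi iqJk_r/H$. Equation (14) gives $F^\pm_{r[-1]}=\mp q^2/(2u^th)$. For a Schwarzschild geodesic with energy $E$ and angular momentum $L_z$ per unit mass, this is

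$$
F^\pm_{r[-1]}=\mp\frac{q^2Er_0}{2(r_0-2M)(L_z^2+r_0^2)} .
$$

For a circular Schwarzschild geodesic, $\mathsf k=M/(r_0-2M)$, and Eq. (14) gives

$$
F_{r[0]}=\frac{q^2(\mathcal E-2\mathcal K)}{\pi r_0^2}\sqrt{\frac{r_0-3M}{r_0-2M}},\qquad \Phi_{,rr[-2]}=\frac{q\,\mathcal E\sqrt{r_0-3M}}{2\pi r_0^2(r_0-2M)^{3/2}} .
$$

All three expressions agree with [5]. A check at higher order is given in Section 7.

## 5 Convergence of the Mode Sum

We shall need the following property, which is verified in Section 6.

> **(A)** The field $\varphi$ is analytic near each point of $\mathbb S$ other than $\bar x$, and $\varphi_R$ is analytic near $\bar x$.

We use it only where we say so.

### 5.1 Growth of the parameters

By Eq. (4), $p\varphi_S=W_p/s^{2d+1}$ with $W_p$ analytic. On $\mathbb S$, put $w=\varrho(\cos\beta,\sin\beta)$. Then $s^2=\varrho^2\,\Theta(\varrho,\beta)$, where $\Theta$ is analytic and $\Theta(0,\beta)>0$.

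It follows that $W_p\,\Theta^{-d-1/2}$ is holomorphic in a disc about $\varrho=0$ whose radius does not depend on $\beta$. This function is unchanged under $(\varrho,\beta)\to(-\varrho,\beta+\pi)$, so its average is even in $\varrho$. Hence

$$
\langle p\varphi_S\rangle=\tfrac12\sum_{m\ge-d}c_m\,\xi^{m-1/2}, \tag{18}
$$

and the series $c(\xi)=\sum_{m\ge0}c_m\xi^m$ has a radius of convergence $R_*>0$.

The $m$th term of Eq. (18) is $\langle\Psi_{2m}\rangle$. Taking its modes, we find

$$
F_{[2m]}=(-1)^m\,[(2m-1)!!]^2\,c_m\qquad(m\ge0). \tag{19}
$$

For any $0<R<R_*$, the norm $\|c\|_R=\sum_{m\ge0}|c_m|R^m$ is finite, and so $|F_{[2m]}|\le\|c\|_R\,[(2m-1)!!]^2R^{-m}$.

### 5.2 The truncation error

Let $f(\xi)=\langle F-\sum_{n<0}\Psi_n\rangle$ on $\mathbb S$. The quantity being averaged is $O(1/|X|)$, so the radial limit may be taken inside the integral:

$$
F^l_\pm-\sum_{n<0}F^\pm_{[n]}\Lambda_n(l)=f^l\equiv(2l+1)\int_0^1f\,P_l(1-2\xi)\,d\xi . \tag{20}
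$$

Near $\xi=0$ we have $f=\frac12\xi^{-1/2}c(\xi)+\langle p\varphi_R\rangle$.

The average of a smooth function about either pole is even in the distance from that pole, and is therefore a smooth function of $\xi$. The same is true for analytic functions. Thus $f$ is smooth on $(0,1]$ and $\langle p\varphi_R\rangle$ is smooth at $0$. Under (A), both are analytic.

We isolate the singularity of $f$ with a dispersion integral, in the manner of the Froissart–Gribov representation of partial waves. Fix $0<R<R_*$ and define

$$
f_1(\xi)=\frac1{2\pi}\int_0^R\frac{c(-y)}{y+\xi}\,\frac{dy}{\sqrt y},\qquad f_2=f-f_1 . \tag{21}
$$

The function $f_1$ is analytic for $\xi>0$. Since $\int_0^\infty y^{-1/2}(y+\xi)^{-1}dy=\pi\xi^{-1/2}$, we have

$$
f_1-\frac{c(\xi)}{2\sqrt\xi}=\frac1{2\pi}\int_0^R\frac{c(-y)-c(\xi)}{y+\xi}\frac{dy}{\sqrt y}-\frac{c(\xi)}{2\pi}\int_R^\infty\frac{dy}{(y+\xi)\sqrt y}.
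$$

The right-hand side is holomorphic for $|\xi|<R$. Therefore $f_2$ is smooth on all of $[0,1]$, and its modes $f_2^l$ decay faster than any power of $l$. Under (A), $f_2$ is analytic on $[0,1]$ and its modes decay exponentially. Note that $f_2$ does not depend on how many parameters we subtract.

To find the modes of $f_1$, we use Neumann's integral for the Legendre function $Q_l$ and integrate by parts $l$ times:

$$
2Q_l(1+2y)=\int_0^1\frac{P_l(1-2\xi)}{y+\xi}\,d\xi=\int_0^1\frac{\xi^l(1-\xi)^l}{(y+\xi)^{l+1}}\,d\xi>0 . \tag{22}
$$

It follows that

$$
f_1^l=\frac{2l+1}{\pi}\int_0^Rc(-y)\,y^{-1/2}\,Q_l(1+2y)\,dy .
$$

The last form in Eq. (22) turns each moment of $Q_l$ into a product of two beta integrals, with the result

$$
\frac{2l+1}\pi\int_0^\infty y^{m-1/2}\,Q_l(1+2y)\,dy=[(2m-1)!!]^2\,\Lambda_{2m}(l),\qquad 0\le m\le l . \tag{23}
$$

For every $y>0$,

$$
\Big|\,\theta(R-y)\,c(-y)-\sum_{m=0}^Nc_m(-y)^m\Big|\le\|c\|_R\,(y/R)^{N+1}.
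$$

Indeed, for $y<R$ only the terms with $m>N$ remain, and for $y>R$ only those with $m\le N$. In either case $(y/R)^m\le(y/R)^{N+1}$. Since $Q_l$ is positive, Eqs. (19) and (23) now give

$$
\Big|f_1^l-\sum_{m=0}^NF_{[2m]}\Lambda_{2m}(l)\Big|\le\|c\|_R\,\frac{[(2N+1)!!]^2}{R^{N+1}}\,\Lambda_{2N+2}(l),\qquad l>N . \tag{24}
$$

The function $f-\frac12c_0\xi^{-1/2}$ is continuous on $[0,1]$ and equals $F^{\rm self}$ at $\xi=0$. By Eq. (24) with $N=0$, its modes are $O(l^{-2})$. Its Legendre series therefore converges uniformly, and $F^{\rm self}=\sum_l(f^l-F_{[0]})$.

For $m\ge1$, direct substitution shows that $\Lambda_{2m}(l)=\tau_m(l)-\tau_m(l+1)$, where

$$
\tau_m(\ell)=\frac{\ell}{2m-1}\prod_{j=1}^m\frac1{4\ell^2-(2j-1)^2}. \tag{25}
$$

Hence $\sum_{l\ge\ell}\Lambda_{2m}(l)=\tau_m(\ell)$, and the sum over all $l$ vanishes. The truncation error

$$
E_{L,N}=F^{\rm self}-\sum_{l=0}^L\Big[F^l_\pm-\sum_{n<0}F^\pm_{[n]}\Lambda_n(l)-\sum_{m=0}^NF_{[2m]}\Lambda_{2m}(l)\Big] \tag{26}
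$$

is thus the sum of the same bracket over $l>L$. Summing Eq. (24), we obtain, for $0\le N\le L$,

$$
|E_{L,N}|\le\|c\|_R\,\frac{L+1}{2N+1}\prod_{j=0}^N\frac{(2j+1)^2}{R\,[4(L+1)^2-(2j+1)^2]}+\sum_{l>L}|f_2^l| . \tag{27}
$$

Finally, let $N=\lfloor\kappa L\rfloor$ with $0<\kappa<1$. The logarithm of the product, divided by $L$, tends to

$$
\int_0^\kappa\ln\frac{v^2}{R(1-v^2)}\,dv=\kappa\ln\frac{\kappa^2}{R(1-\kappa^2)}-\ln\frac{1+\kappa}{1-\kappa}.
$$

The choice $R=\kappa^2/(1-\kappa^2)$ removes the first term, and we have proved the following.

> **Result 2.** The bound (27) holds for all $0\le N\le L$ and $0<R<R_*$. Let $N=\lfloor\kappa L\rfloor$, where $0<\kappa<1$ and $R=\kappa^2/(1-\kappa^2)<R_*$. Then
> $$
> |E_{L,N}|\le\left(\frac{1-\kappa}{1+\kappa}\right)^{L+o(L)}+\sum_{l>L}|f_2^l| .
> $$
> The error decays faster than any power of $L$. If (A) holds, then $|E_{L,N}|\le Ce^{-\epsilon L}$ for some $C,\epsilon>0$.

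### 5.3 A mode sum without parameters

The uniform bound also justifies a fit to the tail whose order grows with $L$. Suppose that $d\le1$ and that (A) holds. Form the partial sums

$$
\mathcal S(\ell)=\sum_{l<\ell}\tfrac12\left(F^l_++F^l_-\right),
$$

from which $F_{[-1]}$ cancels. By Eqs. (25) and (26),

$$
\mathcal S(\ell)=F^{\rm self}+F_{[0]}\,\ell-\sum_{m=1}^NF_{[2m]}\tau_m(\ell)-E_{\ell-1,N}. \tag{28}
$$

Let $\mathcal P(y)=\prod_{j=1}^N[4y-(2j-1)^2]$. After multiplication by $\mathcal P(\ell^2)/\ell$, the terms containing parameters form a polynomial of degree at most $N$ in $\ell^2$. A divided difference of order $N+1$ removes them, as in generalised Richardson extrapolation [17]. With $\ell_i=L+1-i$ for $0\le i\le N+1$, we therefore define

$$
\tilde F_{L,N}=\frac{\sum_i\gamma_i\,\mathcal S(\ell_i)}{\sum_i\gamma_i},\qquad\gamma_i=\frac{\mathcal P(\ell_i^2)}{\ell_i\prod_{j\ne i}(\ell_i^2-\ell_j^2)} . \tag{29}
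$$

Then $F^{\rm self}-\tilde F_{L,N}=\sum_i\gamma_iE_{L-i,N}\big/\sum_i\gamma_i$.

Take $N=\lfloor\kappa L\rfloor$ with $\kappa\le\frac14$ and $L$ large. We have $|\ell_i^2-\ell_j^2|\ge|i-j|\,\ell_0$, and so

$$
\sum_i|\gamma_i|\le\frac{4^N\,2^{N+1}\,\ell_0^{N-2}}{(N+1)!}.
$$

The denominator of Eq. (29) is the divided difference of

$$
\frac{\mathcal P(y)}{\sqrt y}=\frac1\pi\int_0^\infty\frac{\mathcal P(y)}{y+v}\,\frac{dv}{\sqrt v}.
$$

Inside the divided difference we may replace $\mathcal P(y)$ by $\mathcal P(-v)$, since this changes the integrand by a polynomial of degree $N-1$ in $y$. Thus

$$
\Big|\sum_i\gamma_i\Big|=\frac1\pi\int_0^\infty\frac{|\mathcal P(-v)|}{\prod_i(\ell_i^2+v)}\frac{dv}{\sqrt v}\ \ge\ \frac{4^N}{\pi\ell_0^3}\,\mathrm B\!\left(N+\tfrac12,\tfrac32\right).
$$

Combining the two estimates and using Stirling's formula, we find

$$
\frac{\sum_i|\gamma_i|}{|\sum_i\gamma_i|}\le\frac{\pi\,(2L+2)^{N+1}}{\mathrm B(N+\frac12,\frac32)\,(N+1)!}=\left(\frac{2e}\kappa\right)^{\kappa L+o(L)}. \tag{30}
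$$

Now fix $R<R_*$ and apply Eq. (27) to each $E_{L-i,N}$. Every square bracket in the product is at least $L^2$, so the first term is at most $[4\kappa^2/(e^2R)]^{\kappa L+o(L)}$. The second term is at most $Ce^{-\epsilon'L}$, with $\epsilon'>0$ independent of $\kappa$. Therefore

$$
|F^{\rm self}-\tilde F_{L,N}|\le\left(\frac{8\kappa}{eR}\right)^{\kappa L+o(L)}+\left(\frac{2e}{\kappa}\right)^{\kappa L+o(L)}e^{-\epsilon'L}.
$$

Both terms decay exponentially when $\kappa$ is small.

> **Result 3.** Suppose that $d\le1$ and that (A) holds. For every sufficiently small $\kappa>0$, the quantity $\tilde F_{L,\lfloor\kappa L\rfloor}$ converges exponentially to $F^{\rm self}$. The weights in Eq. (29) depend only on $L$ and $N$.

## 6 Analyticity of the Field in Kerr Space-Time

Property (A) is not purely local, since it is destroyed by adding a smooth homogeneous solution that is not analytic. We now verify it for the solutions of physical interest outside a Kerr black hole with $|a|<M$.

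### 6.1 A criterion

We use an argument from the theory of analytic vectors [18]. Let $Y$ be a Killing vector that is timelike on a small open set $O$. Its Lie derivative $\mathcal L$ commutes with $\mathcal D$. Suppose that

$$
\mathcal Dv=0,\qquad\|\mathcal L^\nu v\|_{L^2(O)}\le C^{\nu+1}\nu!\quad\text{for all }\nu\ge0 . \tag{31}
$$

For small real $y$, the series $\tilde v(x,y)=\sum_\nu(iy)^\nu\mathcal L^\nu v/\nu!$ converges in $L^2(O)$. It satisfies $\mathcal D\tilde v=0$ and $(\mathcal L^2+\partial_y^2)\tilde v=0$. It is therefore annihilated by $\mathcal D+\zeta(\mathcal L^2+\partial_y^2)$ for every constant $\zeta$.

For large $\zeta$, the tensor $g^{ab}+\zeta Y^aY^b$ is positive definite. The operator is then elliptic with analytic coefficients, so $\tilde v$ is analytic [19]. Setting $y=0$ shows that $v$ is analytic.

### 6.2 Circular orbits

Consider a circular equatorial orbit of frequency $\Omega$. Let $\varphi$ be any solution that is invariant under $Y=\partial_t+\Omega\,\partial_\phi$. The singular field has the same symmetry. Thus Eq. (31) holds trivially for $\varphi_R$ near $\bar x$, and for $\varphi$ away from $\gamma$.

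On $\mathbb S$ we have

$$
g(Y,Y)=-1+(r_0^2+a^2)\,\Omega^2\sin^2\theta+\frac{2Mr_0\,(1-a\Omega\sin^2\theta)^2}{r_0^2+a^2-a^2\sin^2\theta}.
$$

This is a convex function of $\sin^2\theta$. It is negative on the axis, where it equals $-\Delta_0/(r_0^2+a^2)$. It is also negative on the equator, where $Y$ is tangent to the orbit. Hence $Y$ is timelike on all of $\mathbb S$, and (A) follows.

### 6.3 Generic bound orbits

The spatial position on a bound geodesic is an analytic function of three angles that advance linearly in $t$ [20]. These angles range over a compact torus. The functions $W$ and $s^2$ of Eq. (4) therefore extend holomorphically, with uniform bounds, to a complex tube of fixed radius about $\gamma$.

Within this tube, choose a smooth window function $\chi(s)$ that equals $1$ for $s\le\delta$ and $0$ for $s\ge2\delta$. Let $Y=\partial_t+\Omega\,\partial_\phi$ for a constant $\Omega$. We apply the effective source construction [21] to each derivative of the field, keeping the same window:

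$$
v_\nu=\mathcal L^\nu\varphi-\chi\,\mathcal L^\nu\varphi_S,\qquad\mathcal Dv_\nu=S_\nu\equiv-[\mathcal D,\chi]\,\mathcal L^\nu\varphi_S . \tag{32}
$$

The distributional sources cancel exactly. What remains is supported in the shell $\delta\le s\le2\delta$, where $\varphi_S$ is analytic. For each fixed $j$, Cauchy's estimates give

$$
\|S_\nu\|_{C^j}+\|(\mathcal L\chi)\,\mathcal L^\nu\varphi_S\|_{C^j}\le C_j^{\nu+1}\nu! , \tag{33}
$$

uniformly in time. The norms may include derivatives with respect to the three angles.

Let $\mathcal A=\{r_1\le r\le r_2\}$ be a spatial region outside the horizon which contains the support of $\chi$ in its interior. We shall prove that

$$
\sup_t\|v_\nu\|_{L^2(\mathcal A)}\le C^{\nu+1}\nu! . \tag{34}
$$

Near $\bar x$ we have $v_\nu=\mathcal L^\nu\varphi_R$. Near any point off $\gamma$, the difference $\mathcal L^\nu\varphi-v_\nu$ obeys a Cauchy estimate of the same form. So Eq. (34) implies Eq. (31), and hence analyticity, wherever $Y$ is timelike.

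**Scalar case.** We use Price's law as proved by Hintz [22, Theorem 1.2 and the remarks following it]. On subextremal Kerr space-time, a solution of $\Box\Phi=0$ with smooth, compactly supported data is $O(t^{-3})$ on compact spatial sets, together with all its derivatives. For data with fixed support, the constant is bounded by a Sobolev norm of the data.

By the isometry $(t,\phi)\to(-t,-\phi)$, the advanced solution $G_{\rm adv}\psi$ generated by a test function $\psi$ decays in the same way towards the past. Let $\mathcal M$ be a source supported in $\mathbb R\times\mathcal A$ which is a finite sum of derivatives of bounded functions. Its retarded solution $G\mathcal M$ is then well defined by

$$
\int(G\mathcal M)\,\psi=\int\mathcal M\;G_{\rm adv}\psi .
$$

This defines the retarded field of the eternal orbit.

The decay justifies integration by parts. Hence $G$ commutes with $\mathcal L$, and $G\Box\mathcal M=\mathcal M$ on this class of sources. Applying the second identity to $\chi\mathcal L^\nu\varphi_S$ shows that $v_\nu=GS_\nu$.

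Now split $S_\nu$ into pieces of unit duration with a partition of unity in time. By Duhamel's principle and Price's law, there is a fixed $j$ such that the piece centred at $t'$ contributes at most $C\|S_\nu\|_{C^j}(1+|t-t'|)^{-3}$ on $\mathcal A$. Summing the pieces and using Eq. (33) proves Eq. (34).

At every point outside the horizon, some choice of $\Omega$ makes $Y$ timelike. Thus (A) holds along the whole orbit.

**Electromagnetic and gravitational cases.** Here we take $Y=\partial_t$ and consider solutions built in the frequency domain.

Let $t_*$ equal $t+r_*$ near the horizon and $t-r_*$ near infinity. We call a mode *outgoing* if it is $e^{-i\omega t_*}$ times a stationary tensor with two properties. The tensor must be smooth across the future horizon. Its Cartesian components, and all their $r\partial_r$ and angular derivatives, must be $O(1/r)$.

Expand $S_0$ in a Fourier series in the three angles, with frequencies $\omega_{\mathbf n}$ for $\mathbf n\in\mathbb Z^3$. We call $\varphi=\chi\varphi_S+v_0$ a *frequency-domain solution* if:

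* $v_0=\sum_{\mathbf n}v_{0,\mathbf n}e^{-i\omega_{\mathbf n}t}$ solves Eq. (32) term by term;
* the norm $\|v_0\|_*=\sum_{\mathbf n}\|v_{0,\mathbf n}\|_{L^2(\mathcal A)}$ is finite;
* all terms of sufficiently large $|\omega_{\mathbf n}|$ are outgoing.

No boundary condition is imposed at low frequency.

We use the high-energy estimate of Häfner, Hintz and Vasy for the gravitational operator $\mathcal D$. It is [23, Theorem 4.3] for slow rotation and [24, Theorem 5.2] for $|a|<M$, with the gauge-modification and damping parameters set to zero. We need only the following consequence. There are constants $\omega_0$, $j$ and $C$ such that every outgoing solution of $\mathcal Dv=S$, with real $|\omega|\ge\omega_0$ and $S$ supported in $\mathcal A$, obeys

$$
\|v\|_{H^1(\mathcal A)}\le C|\omega|^j\,\|S\|_{H^j}. \tag{35}
$$

The electromagnetic estimate can be deduced from this one. Let $v_a$ be outgoing, with $\Box v_a=S_a$. Then $e_{ab}=\nabla_{(a}v_{b)}$ is outgoing, and in vacuum it satisfies $\mathcal De_{ab}=\nabla_{(a}S_{b)}$. It is therefore controlled by Eq. (35).

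Next, $\nabla_a\nabla_bv_c$ differs from $\nabla_ae_{bc}+\nabla_be_{ac}-\nabla_ce_{ab}$ only by curvature terms linear in $v$. Taking $a=t$, and including the trivial bound on $\nabla_tv$, gives the pointwise inequality

$$
|\omega|\,(|v|+|\nabla v|)\le C\,(|v|+|\nabla v|+|\nabla e|)
$$

on $\mathcal A$. For large $|\omega|$ this yields $|v|\le C|\nabla e|$. Hence Eq. (35) holds for $v_a$, with $L^2(\mathcal A)$ on the left and larger values of $j$ and $\omega_0$.

We can now prove Eq. (34). From Eq. (32),

$$
v_{\nu+1}=\partial_tv_\nu+(\partial_t\chi)\,\partial_t^\nu\varphi_S ,
$$

and the last term is smooth and supported in $\mathcal A$. The high-frequency modes of every $v_\nu$ are therefore outgoing. By Eqs. (35) and (33), their total norm is at most $C\|S_\nu\|_{C^{2j+4}}\le C'^{\,\nu+1}\nu!$.

For the modes with $|\omega_{\mathbf n}|<\omega_0$, the same recursion gives

$$
\|v^{\rm low}_{\nu+1}\|_*\le\omega_0\|v^{\rm low}_\nu\|_*+C^{\nu+1}\nu! .
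$$

By induction these modes obey a bound of the same form. The norm $\|\cdot\|_*$ dominates the left-hand side of Eq. (34), which is thus proved. Finally, $\partial_t$ is timelike on all of $\mathbb S$ when $r_0>2M$.

> **Result 4.** In Kerr space-time with $|a|<M$, property (A) holds for:
>
> 1. the retarded field of a scalar charge, at every point of every bound geodesic;
> 2. every helically symmetric scalar, electromagnetic or gravitational solution of Eq. (1) for a circular equatorial orbit;
> 3. every electromagnetic or gravitational frequency-domain solution for a bound geodesic, at every point with $r_0>2M$.
>
> In each case, the mode sums of Results 2 and 3 converge exponentially.

## 7 Example: A Static Charge on the Kerr Axis

The field of a scalar charge held at rest on the axis is known in closed form (see [25]). It is the Coulomb potential in Weyl coordinates:

$$
\Phi=\frac q{u^t}\left\{\Delta\sin^2\theta+\left[(r-M)\cos\theta-(r_0-M)\right]^2\right\}^{-1/2}.
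$$

Property (A) holds by inspection away from the charge, and by Section 6.1 near it. Restricting the field to $\mathbb S$ gives

$$
c(\xi)=\frac{q}{u^t\sqrt{\Delta_0}}\left(1+\frac\xi{R_*}\right)^{-1/2},\qquad R_*=\frac{\Delta_0}{M^2-a^2}.
$$

We treat $q\,\partial_r\Phi$ in the same way. Equation (19) then gives all the parameters with $m\ge0$:

$$
\Phi_{[2m]}=\frac q{u^t\sqrt{\Delta_0}}\,\frac{[(2m-1)!!]^3}{(2m)!!\,R_*^m},\qquad F_{r[2m]}=-(2m+1)\,\frac{q\,(r_0-M)}{2\Delta_0}\,\Phi_{[2m]} . \tag{36}
$$

This provides an independent test of Result 1. On static, axisymmetric functions, Eq. (16) gives $H=\Delta_0k_r^2+|k|^2$ and

$$
\hat D_1=-2i(r_0-M)\,k_r\partial_{k_r}k_r,\qquad\hat D_2=k_r\partial_{k_r}^2k_r-\vartheta(\vartheta+1),\qquad\vartheta=\tfrac12\,k\cdot\partial_k .
$$

At $|k|=1$, the two terms of $B_2$ have the integrals

$$
\int\frac1H\hat D_1\frac1H\hat D_1\frac1H\,dk_r=\frac{\pi(r_0-M)^2}{8\Delta_0^{3/2}},\qquad\int\frac1H\hat D_2\frac1H\,dk_r=-\frac\pi{8\Delta_0^{1/2}} .
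$$

Equation (14) therefore gives $\Phi_{[2]}=q(M^2-a^2)/(2u^t\Delta_0^{3/2})$, in agreement with Eq. (36).

The example shows that the factorial growth allowed by Section 5.1 does occur. It also shows that $N$ must in general be proportional to $L$. All the $\Phi_{[2m]}$ have the same sign, and

$$
E_{L,N}-E_{L,N+1}=\Phi_{[2N+2]}\,\tau_{N+1}(L+1).
$$

For $N<\lfloor\kappa L\rfloor$, it follows that

$$
|E_{L,N}|\ge|\Phi_{[2N+2]}|\,\tau_{N+1}(L+1)-|E_{L,\lfloor\kappa L\rfloor}| .
$$

For small $\kappa$ the last term is exponentially small. If $N=o(L)$, Stirling's formula shows that the first term is $e^{-o(L)}$. In this example, therefore, no choice of $N=o(L)$ makes the sum in Eq. (26) converge exponentially.

## 8 Regularisation Parameters to Date

The table lists the highest self-force parameters we know to have been published for geodesic motion. Equation (14) supplies every order in each row.

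| Case | Highest earlier parameter | Earlier error | Error obtained here |
|---|---|---|---|
| Schwarzschild, scalar | $F_{[6]}$ [5, 6] | $L^{-7}$ | $e^{-\epsilon L}$ |
| Schwarzschild, electromagnetic and gravitational | $F_{[4]}$ [5, 6] | $L^{-5}$ | $e^{-\epsilon L}$ † |
| Kerr equatorial, scalar | $F_{[4]}$ [5, 6] | $L^{-5}$ | $e^{-\epsilon L}$ |
| Kerr generic, scalar | $F_{[2]}$ [8] | $L^{-3}$ | $e^{-\epsilon L}$ |
| Kerr generic, electromagnetic and gravitational | $F_{[2]}$ [8] | $L^{-3}$ | $e^{-\epsilon L}$ † |

† This holds for the solutions in parts 2 and 3 of Result 4. For all other solutions admitted in Section 2, the error decays faster than any power of $L$.

## 9 Discussion

The regularisation parameters have until now been derived one order at a time. In the coordinates (5), each homogeneous term of the singular field has a rational Fourier transform and contributes to just one parameter. This is what allows a single formula for all of them. After division by $(-1)^m[(2m-1)!!]^2$, the parameters are the Taylor coefficients of one holomorphic function. This is what allows their number to grow with $L$.

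We have not expanded Eq. (14) into polynomials in the orbital constants, and the size of the expressions in [8] suggests that it is better evaluated point by point. Nor have we evaluated the constants $R_*$ and $\epsilon$ for general orbits, although Eq. (19) expresses $R_*$ in terms of the parameters.

For the higher spins on non-circular orbits, convergence of the Fourier series is part of our definition of the solution, and we have not proved that such a solution exists. For these fields at $r_0\le2M$ we obtain convergence faster than any power, but not an exponential rate.

Our estimates assume exact modes. The weights of Result 3 can amplify errors in the partial sums by up to the factor in Eq. (30). Subtracting the exact parameters (14) involves no such amplification, so it is the better choice when the data have limited precision.
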